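\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newenvironment{proof}{{\it Proof}.\ }{\hfill$\square$\par\medskip}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}

\title{Long Cycles in Highly Connected Graphs and in Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $d$, the graph of every simple $d$-polytope with $N$ vertices has a cycle of length at least $\frac16N^{1-d^{-1/17}}$. This is an asymptotic form of Barnette's conjecture that simple polytopes of dimension at least $4$ are Hamiltonian; we show that the conjecture is equivalent to their shortness exponent being $1$. Our method also proves that every $k$-connected graph of maximum degree $D$ has a cycle of length $N^{(1-o(1))\log k/\log D}$ as $k\to\infty$. For $D\le2^k$ this exponent is asymptotically optimal, even among graphs of polytopes.
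\end{abstract}

\section{Introduction}

In \cite{Jos} Joswig studies the \emph{even} simple polytopes, those whose graph is bipartite. He shows that they are the simple $d$-polytopes whose facets can be properly colored with $d$ colors, and he ends with Barnette's conjecture that even simple $3$-polytopes are Hamiltonian. This conjecture has recently been proved \cite{OAI}; see also Li \cite{Li}. Barnette also conjectured that in dimension $4$ the parity condition is superfluous, see Gr\"unbaum \cite{Gru}. The same is expected in all higher dimensions \cite[Conjecture~1.11]{PV}. The problem is open in each dimension $d\ge4$, also for even polytopes.

The distance from Hamiltonicity is commonly measured as follows. Write $c(\Gamma)$ for the length of a longest cycle in a graph $\Gamma$, and $N$ for its number of vertices. The \emph{shortness exponent} of an infinite class of graphs is the lower limit of $\log c(\Gamma)/\log N$ as $N\to\infty$ within the class, see Gr\"unbaum and Walther \cite{GW}. Let $\eta(d)$ be the shortness exponent of the graphs of simple $d$-polytopes. These graphs are $d$-regular, and they are $d$-connected by Balinski's theorem \cite{Bal}. Meredith \cite{Mer} showed that these two properties do not force a Hamiltonian cycle, and by a result of Jackson and Parsons \cite{JP} they do not even force the exponent $1$. The best earlier lower bounds for $\eta(d)$ known to us are those for $3$-connected graphs of maximum degree $d$, due to Jackson and Wormald \cite{JW} and to Chen, Gao, Yu, and Zang \cite{CGYZ}. They are of order $1/\log d$, and so they tend to $0$.

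Our main result (Theorem~\ref{thm:main}) concerns the dual graphs of combinatorial manifolds. It implies that
$$\eta(d)\ge1-d^{-1/17}$$
for all large $d$. No assumption is made on the number of facets or on the shape of the faces. We do not settle Barnette's conjecture. However, it turns out to be equivalent to the equation $\eta(d)=1$ (Theorem~\ref{thm:equiv}), and in this sense it holds in the limit. Along the way we obtain a bound for all highly connected graphs of bounded degree (Theorem~\ref{thm:graphs}). This determines, asymptotically, the shortness exponent of the $d$-polytopes with vertex degrees at most $D$, in the whole range $d\le D\le2^d$ (Theorem~\ref{thm:degree}).

We proceed from the general to the special. In Section~\ref{sec:graphs} we start from many disjoint cycles in a highly connected graph and merge them into longer ones, losing only a small fraction of their vertices in each round. If this process gets stuck, then many of the cycles lie in regions with small boundary which are attached to a common set of hubs. Passing through the hubs loses more vertices, but it produces much longer cycles. In Section~\ref{sec:manifolds} we show that, in a manifold, these cycles are longer by a factor which is exponential in a power of the dimension. Section~\ref{sec:polytopes} contains the applications to polytopes and the upper bounds. After some remarks, an appendix supplies two variants of known results from graph theory.

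\section{Graphs}\label{sec:graphs}

Throughout this section $\Gamma$ is a $k$-connected simple graph with $N$ vertices, all of degree at most $D$. Disjoint always means vertex-disjoint, an \emph{arc} of a cycle is a path contained in it, and $\log$ is the natural logarithm. We fix parameters
\begin{equation}\label{eq:par}
0<\delta\le1/14,\qquad K=\lceil512/\delta^3\rceil,\qquad\text{and assume that}\quad k\ge8K.
\end{equation}
Besides Menger's theorem we use the theorem of Erd\H os and Gallai \cite{EG}, in this form: for real $\lambda\ge3$, a graph with $v\ge1$ vertices and no cycle of length at least $\lambda$ has fewer than $\lambda v/2$ edges.

An \emph{$\ell$-packing} is a family of disjoint cycles in $\Gamma$, each of length at least $\ell$. Let $W(\ell)$ be the largest number of vertices covered by an $\ell$-packing. Note that $W(\ell)=W(\lceil\ell\rceil)$. To find a long cycle it suffices to show that $W$ decays slowly.

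\begin{lem}\label{lem:iterate}
Let $\beta\ge1+14\delta$ and $r>1$. Suppose that every integer $\ell\ge k/2$ with $W(\ell)\ge2\ell$ satisfies
$$W(3\ell/2)\ge(1-4\delta)W(\ell)\qquad\text{or}\qquad W(r\ell)\ge r^{1-\beta}W(\ell).$$
Then $c(\Gamma)^\beta\ge(k/2)^\beta N/(3D)$.
\end{lem}

\begin{proof}
Consider a $(k/2)$-packing which covers $w=W(k/2)$ vertices. The other $N-w$ vertices induce no cycle of length at least $k/2$. Summing their degrees gives $k(N-w)\le\frac k2(N-w)+Dw$, whence $w\ge kN/(3D)$.

Put $f(\ell)=W(\ell)\ell^{\beta-1}$. We have $(1-4\delta)(3/2)^{14\delta}\ge e^{-5\delta}(3/2)^{14\delta}\ge1$. Hence for each integer $\ell\ge k/2$ with $W(\ell)\ge2\ell$ there is a larger integer $\ell'$ with $f(\ell')\ge f(\ell)$. Starting from $\lceil k/2\rceil$ we arrive at some $\ell$ with $W(\ell)<2\ell$, and then
$$2\ell^\beta>f(\ell)\ge\frac{kN}{3D}\Bigl(\frac k2\Bigr)^{\beta-1}.$$
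In particular $W(\ell)>0$, and so $c(\Gamma)\ge\ell$.
\end{proof}

The next lemma will make paths from different cycles disjoint.

\begin{lem}\label{lem:blocks}
Let $X$ be an independent set in a graph $H$ such that no cycle contains two members of $X$. For each $x\in X$ let some paths be given which start at $x$ and are otherwise disjoint. After discarding at most $2|X|$ paths in total, any two paths with different starting points are disjoint.
\end{lem}

\begin{proof}
The incidence graph $F$ between the vertices and the blocks of $H$ is a forest. No block contains two members of $X$, so these have mutual distance at least $4$ in $F$. Let $F'$ consist of $X$ and of all paths in $F$ between members of $X$. Let $Z_x$ be the set of vertices at distance $2$ from $x$ in $F'$. Contracting each $x\in X$ together with its neighbors in $F'$ yields a forest in which $x$ has degree $|Z_x|$, while all other nodes have degree at least $2$. Therefore $\sum_x|Z_x|\le2|X|$. For each $x$ discard the paths from $x$ which meet $Z_x$.

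Suppose that two remaining paths $p$ and $q$, starting at $x\ne y$, intersect. Follow $p$ up to its first vertex on $q$, and then follow $q$ back to $y$. The resulting path visits, in order, all vertices of $H$ on the path from $x$ to $y$ in $F$. The first of these after $x$ is some $z\in Z_x$, and the last before $y$ is some $z'\in Z_y$. As $z$ is not on $p$, it belongs to the second part of our path. Hence so does $z'$, although $q$ avoids $Z_y$.
\end{proof}

A \emph{hub system} at scale $\ell$ consists of the following data.
\begin{enumerate}
\item Disjoint cycles $C_1,\dots,C_n$ of length at least $\ell$, where $n>\delta W(\ell)/(4\ell)$.
\item A set $S$ of at most $Kn$ vertices, the \emph{hubs}.
\item Disjoint vertex sets $R_1,\dots,R_n$ avoiding $S$, with no edge between any two of them, such that at most $2KD$ edges leave each $R_i$.
\item For each $i$, a family of $\lceil k/4\rceil$ disjoint paths, the \emph{spokes} of $C_i$. Each of them starts on $C_i$ and ends at a hub not on $C_i$. All its vertices but the last lie in $R_i$, and none of its inner vertices lies on any $C_j$.
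\end{enumerate}
Hub systems are the only obstruction to merging cycles at a small loss.

\begin{prp}\label{prp:hubs}
Let $\ell\ge k/2$ be an integer with $W(\ell)\ge2\ell$. Then $W(3\ell/2)\ge(1-4\delta)W(\ell)$, or there is a hub system at scale $\ell$.
\end{prp}

\begin{proof}
Write $W=W(\ell)$ and $h=\lfloor\delta\ell\rfloor$. By (\ref{eq:par}) we have $h\ge\delta\ell/2$. Call a cycle \emph{short} if its length is less than $3\ell/2$, and \emph{long} otherwise. Choose an $\ell$-packing $\cC$ which maximizes
\begin{equation}\label{eq:objective}
w-2\delta\ell m,
\end{equation}
where $w$ is the number of covered vertices and $m$ is the number of short cycles. Any $\ell$-packing has at most $W/\ell$ members, so $(1-2\delta)W\le w\le W$. If $m\le\delta W/\ell$, then the long cycles of $\cC$ cover at least $(1-4\delta)W$ vertices, and we are done. So assume that $m>\delta W/\ell$. Since $w>3\ell/2$, the packing then has at least two members.

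A \emph{leg} of $C\in\cC$ is a path from a vertex of $C$ to a vertex of another member of $\cC$ whose inner vertices are not covered by $\cC$. Let $\cA$ be a largest set of short cycles in $\cC$ for which one can select $K$ disjoint legs of each member, in such a way that all selected legs have distinct last vertices. Let $S$ be the set of these last vertices, and put $a=|\cA|$. Thus $|S|=Ka$.

\smallskip\emph{Step 1: We have $a<m/4$.} Assume the contrary. Each short cycle can be partitioned into at most $3/\delta+1\le4/\delta$ arcs with at most $h$ vertices. So each $C\in\cA$ has one such arc, its \emph{window}, in which at least $\delta K/4\ge128/\delta^2$ of its selected legs start. Keep only these legs.

From each leg delete the last vertex, and replace the first vertex by a new node representing its cycle. Let $H$ be the union of the resulting paths. Suppose that a cycle of $H$ passes through $j\ge2$ of the new nodes. At each of them it uses two legs with different first vertices in the window. Join these two vertices by going around the outside of the window. This merges $j$ short cycles into a cycle of length at least $j(\ell-h)\ge3\ell/2$, and it uncovers at most $jh$ vertices. Then (\ref{eq:objective}) increases, which is impossible. Thus Lemma~\ref{lem:blocks} applies. It leaves at least $127a/\delta^2$ legs, no two of which share an inner vertex.

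Declare each member of $\cA$ a \emph{source} with probability $1/2$, independently. All other members of $\cC$ are \emph{targets}. On each target $C'$ mark $\lfloor|C'|/\ell\rfloor$ arcs with $h$ vertices, starting at the positions $0,\ell,2\ell,\dots$, counted from a uniformly random vertex. Call these arcs \emph{gaps}. Cyclically consecutive gaps are separated by at least $\ell-h$ vertices, and a given vertex of a target lies in a gap with probability at least $h/(2\ell)\ge\delta/4$. Hence each leg leads from a source to a gap with probability at least $\delta/16$. Fix an outcome with more than $7a/\delta$ such legs. These legs are disjoint. View them as the edges of a bipartite multigraph on the sources and the gaps. Its number of nodes is at most
$$a+W/\ell<a+m/\delta\le5a/\delta.$$
So it contains a cycle, say with $j\ge1$ sources and $j$ gaps.

Each of these $j$ gaps, and the window of each of these $j$ sources, contains two distinct ends of the $2j$ legs on that cycle. Delete the edges and the inner vertices between the two ends, within the gap or window, and add the $2j$ legs. We obtain a new family of disjoint cycles. Every newly formed cycle contains a leg. Therefore it contains at least $\ell-h$ vertices of a source and at least $\ell-h$ vertices of a target, and so it is long. The number of short cycles has dropped by at least $j$, while fewer than $2jh$ vertices have been uncovered. Again (\ref{eq:objective}) increases. This contradiction completes Step~1.

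\smallskip\emph{Step 2: The regions.} Let $C\in\cC\setminus\cA$ be short. A \emph{fence} for $C$ is a pair $(R,Y)$ of disjoint vertex sets in $\Gamma-S$ such that $R$ meets no other member of $\cC$, and such that $R\cup Y\cup S$ contains all vertices of $C$ and all neighbors of $R$. By the maximality of $\cA$, the graph $\Gamma-S$ does not contain $K$ disjoint paths from $C$ to the other members of $\cC$. By Menger's theorem some set $Y$ with $|Y|<K$ meets all such paths. Together with the set of vertices reachable from $C$ in $\Gamma-S-Y$ it forms a fence. Choose a fence for $C$ with $|Y|$ minimal and, subject to this, with $|R|$ minimal.

We now use the familiar uncrossing argument for minimum cuts. Let $(R,Y)$ and $(R',Y')$ be the fences chosen for two different cycles $C$ and $C'$. By symmetry assume that $|R\cap Y'|\le|R'\cap Y|$. The pair
$$\bigl(R\setminus(R'\cup Y'),\ (Y\setminus R')\cup(R\cap Y')\bigr)$$
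is a fence for $C$. Indeed, the union of its two sets is $(R\cup Y)\setminus R'$, and $R'$ contains neither a vertex of $C$ nor a neighbor of the first set. The second set is not larger than $Y$. By minimality $R$ is disjoint from $R'\cup Y'$. Hence $R$ and $R'$ are disjoint, and no edge joins them.

\smallskip\emph{Step 3: The spokes.} By Step~1 we have $|S|<Km/4$. So fewer than $m/4$ cycles contain more than $K$ vertices of $S$, and fewer than $m/4$ of the regions $R$ send more than $KD$ edges to $S$. Let $C_1,\dots,C_n$ be the short cycles outside $\cA$ for which neither happens, and let $(R_i,Y_i)$ be their fences. Then $n>m/4$, and the first three conditions for a hub system hold.

All members of $\cC$ have at least $k/2$ vertices, so by $k$-connectivity $C_i$ has $\lceil k/2\rceil$ disjoint legs. At least $k/2-2K\ge k/4$ of them avoid $Y_i$ and start outside $S$. Such a leg starts in $R_i$. Its inner vertices are uncovered, hence not in $S$, and so they lie in $R_i$ too. Its last vertex is a neighbor of $R_i$ outside $R_i\cup Y_i$, and thus a hub. These legs provide the spokes.
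\end{proof}

The \emph{spoke graph} $B$ of a hub system is the bipartite graph on $\{1,\dots,n\}$ and $S$ in which $i$ is joined to the ends of the spokes of $C_i$. It is simple, it has at most $2Kn$ nodes and at least $kn/4$ edges, and its degrees are at most $D$.

\begin{lem}\label{lem:lift}
Let $B'$ be a subgraph of $B$ with $b>0$ edges, and let $r>1$. Suppose that every subgraph of $B'$ with at least $b/8$ edges has a cycle of length at least $4r$. Then $W(r\ell)\ge b\ell/(32D)$.
\end{lem}

\begin{proof}
Select each $C_i$ with probability $1/2$, independently. Keep an edge of $B'$ if its spoke starts on a selected cycle and does not end on one. For some outcome at least $b/4$ edges are kept. Among these edges take a maximal family of disjoint cycles of length at least $4r$, and let $2t$ be its number of nodes. Fewer than $b/8$ of the kept edges avoid these nodes, so $2tD\ge b/8$.

In this family replace each edge by its spoke, and each node $i$ by a longest arc of $C_i$ between the first vertices of the two spokes concerned. Such an arc has at least $\ell/2$ vertices. Spokes can meet each other only in their last vertices, and the kept ones meet selected cycles only in their first vertices. So we get an $(r\ell)$-packing which covers at least $t\ell/2$ vertices.
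\end{proof}

In the following theorem the assumption (\ref{eq:par}) is not in force.

\begin{thm}\label{thm:graphs}
Let $k\ge3$. Every $k$-connected graph with $N$ vertices and maximum degree at most $D$ has a cycle of length at least $N^\gamma$, where
$$\gamma=\frac{\log k-3\log\log k-12}{\log D}.$$
\end{thm}

\begin{proof}
Put $r=e^{-12}k/(\log k)^3$, so that $\gamma=\log r/\log D$. We may assume that $r>1$, which forces $\log k>14$. Take $\delta=1/\log k$. Then $r\le k/(128K)$, and (\ref{eq:par}) holds. For $\beta=1/\gamma$ we have $r^\beta=D$ and $\beta-1\ge\log(k/r)/\log k\ge14\delta$.

Suppose that there is a hub system at scale $\ell$. By the theorem of Erd\H os and Gallai, a subgraph of $B$ without a cycle of length at least $4r$ has fewer than $4rKn\le kn/32$ edges. Lemma~\ref{lem:lift}, with $B'=B$, gives
$$W(r\ell)\ge\frac{kn\ell}{128D}\ge\frac{\delta k}{512D}W(\ell)\ge\frac rDW(\ell)=r^{1-\beta}W(\ell).$$
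In view of Proposition~\ref{prp:hubs} we can apply Lemma~\ref{lem:iterate}. It yields $c(\Gamma)^\beta\ge(k/(2r))^\beta N/3\ge N$.
\end{proof}

\begin{cor}\label{cor:regular}
The $k$-regular $k$-connected graphs have shortness exponent $1-O(\log\log k/\log k)$.
\end{cor}

\section{Combinatorial Manifolds}\label{sec:manifolds}

Let $\Delta$ be a connected closed combinatorial manifold of dimension $d-1$. Its facets are sets of size $d$, its ridges are sets of size $d-1$, and each ridge lies in exactly two facets. The \emph{dual graph} $\Gamma(\Delta)$ has the facets as its nodes and the ridges as its edges. It is $d$-regular, and it is $d$-connected by a theorem of Klee \cite{Kle}. We improve on Corollary~\ref{cor:regular} by using that the nodes are sets.

Call a graph \emph{$s$-separable} if its nodes are distinct finite sets and if, for each node $\sigma$ and each element $x$, at most $s$ neighbors $\tau$ of $\sigma$ satisfy $x\in\sigma\mathbin{\triangle}\tau$. By Proposition~\ref{prp:separable} in the Appendix, such a graph with $v$ nodes has at most $\frac s2v\log_2v$ edges. If it has no cycle longer than $M$, then it has at most $2sv\log_2(3M)$ edges.

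For a family $Z$ of sets of size $d$, let $\partial Z$ be its boundary modulo $2$, that is, the family of sets of size $d-1$ which lie in an odd number of members of $Z$. If $R$ is a set of facets, then $\partial R$ is the set of edges of $\Gamma(\Delta)$ leaving $R$. A small boundary is the boundary of a few simplices, which need not be faces of $\Delta$.

\begin{lem}\label{lem:fill}
Let $T\ge1$ and $8T\log_2(Td)\le d$. If $R$ is a finite family of sets of size $d$ with $|\partial R|\le Td$, then $\partial R=\partial Z$ for a family $Z$ of at most $2T$ sets of size $d$.
\end{lem}

\begin{proof}
Suppose that $z=\partial R$ is not empty. Let $\sigma$ be a set of size $d$ which contains the largest possible number $s$ of members of $z$. Each set of size $d-2$ lies in an even number of members of $z$. Pair these off, for each such set. The pairs form a simple $(d-1)$-regular graph on $z$. For $\rho\in z$ and $x\in\rho$ exactly one neighbor of $\rho$ omits $x$. For $x\notin\rho$ all neighbors containing $x$ lie in $\rho\cup\{x\}$. So the graph is $s$-separable, and therefore $d-1\le s\log_2(Td)$.

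There are $s(d-s)$ sets $\sigma\setminus\{x,y\}$ with $\sigma\setminus\{x\}\in z$ and $\sigma\setminus\{y\}\notin z$. Each of them lies in a further member of $z$, and it is the intersection of this member with $\sigma$. Thus $s(d-s)\le Td$, which gives $d-s\le2T\log_2(Td)\le d/4$. Replacing $R$ by $R\mathbin{\triangle}\{\sigma\}$ reduces the size of the boundary by $s-(d-s)\ge d/2$. After at most $2T$ such steps the boundary is empty.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $d_0$ with the following property. If $d\ge d_0$ and $\Delta$ is a connected closed combinatorial $(d-1)$-manifold with $N$ facets, then $\Gamma(\Delta)$ has a cycle of length at least $\frac16N^{1-d^{-1/17}}$.
\end{thm}

\begin{proof}
We use the previous section with $k=D=d$ and
$$\delta=d^{-1/17}/14,\qquad\beta=1+14\delta,\qquad r=\lceil d^{1/\delta}\rceil,\qquad s=256K^3.$$
Then $K=O(d^{3/17})$ and $\log r=O(d^{1/17}\log d)$. So for large $d$ the condition (\ref{eq:par}) holds, Lemma~\ref{lem:fill} applies with $T=2K$, and
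\begin{equation}\label{eq:large}
2^{18}K^5\log_2(12r)<d,\qquad r^{\beta-1}\ge d^{14}\ge4096K/\delta.
\end{equation}
Suppose that there is a hub system at scale $\ell$. We show that a large part of its spoke graph is $s$-separable, once each region is represented by a suitable simplex.

By Lemma~\ref{lem:fill} we have $\partial R_i=\partial Z_i$ with $|Z_i|\le4K$. The last edge of each spoke of $C_i$ is a ridge in $\partial R_i$. So some $\sigma_i\in Z_i$ contains the last ridges of at least $d/(16K)$ spokes of $C_i$. Keep only these spokes, at least $dn/(16K)$ in total.

Any other member of $Z_i$ shares at most one subset of size $d-1$ with $\sigma_i$. Hence all but fewer than $4K$ of the $d$ such subsets of $\sigma_i$ belong to $\partial R_i$. The boundaries $\partial R_i$ are disjoint, because the regions are disjoint and not adjacent. This has two consequences. First, the sets $\sigma_i$ are distinct. Second, a set $\Sigma$ of size $d+1$ contains at most $8K$ of them. Indeed, if it contains $q$ of them, then their $\binom q2$ intersections $\sigma_i\cap\sigma_j$ are distinct sets of size $d-1$, and each is missing from $\partial R_i$ or from $\partial R_j$. So $\binom q2\le q(4K-1)$.

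Moreover, $\sigma_i$ is not a hub. Otherwise every ridge in $\partial R_i$ contained in $\sigma_i$ would lead from $R_i$ to the facet $\sigma_i$, and all kept spokes of $C_i$ would have the same end. We can therefore rename the node $i$ of the spoke graph as $\sigma_i$, and all nodes are then distinct sets of size $d$. If a kept spoke of $C_i$ ends at the hub $\tau$, then its last ridge is $\sigma_i\cap\tau$, and $\sigma_i\cup\tau$ has size $d+1$.

Call a set of size $d+1$ \emph{crowded} if it contains more than $s$ hubs. A crowded set containing the hub $\tau$ contains at least $s$ neighbors of $\tau$ in $\Gamma(\Delta)$, and it is the union of $\tau$ with any one of them. So $\tau$ lies in at most $d/s$ crowded sets. Delete the edges $\sigma_i\tau$ for which $\sigma_i\cup\tau$ is crowded. Their number is at most
$$Kn\cdot\frac ds\cdot8K=\frac{dn}{32K}.$$
The remaining graph $B'$ has $b\ge dn/(32K)$ edges.

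This graph is $s$-separable. To see this, let $\nu$ be one of its nodes. If $x\in\nu$, then a neighbor omitting $x$ comes from a spoke with last ridge $\nu\setminus\{x\}$, and there is at most one such spoke. If $x\notin\nu$, then the neighbors containing $x$ lie in $\nu\cup\{x\}$. If $\nu$ is a hub, there are at most $8K\le s$ of them. If $\nu=\sigma_i$, there are at most $s$ of them, since the edges in crowded sets have been deleted.

Consequently, a subgraph of $B'$ without a cycle of length at least $4r$ has at most
$$2s\cdot2Kn\cdot\log_2(12r)=2^{10}K^4n\log_2(12r)<\frac{dn}{256K}\le\frac b8$$
edges, by (\ref{eq:large}). Lemma~\ref{lem:lift} and (\ref{eq:large}) give
$$W(r\ell)\ge\frac{n\ell}{1024K}\ge\frac{\delta}{4096K}W(\ell)\ge r^{1-\beta}W(\ell).$$
Now Proposition~\ref{prp:hubs} and Lemma~\ref{lem:iterate} show that $c(\Gamma(\Delta))^\beta\ge N/6$. The claim follows, as $1\ge1/\beta\ge1-d^{-1/17}$.
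\end{proof}

\section{Polytopes}\label{sec:polytopes}

The graph of a simple $d$-polytope is the dual graph of the boundary of its polar, which is a combinatorial $(d-1)$-sphere. Thus Theorem~\ref{thm:main} applies.

\begin{cor}\label{cor:simple}
For $d\ge d_0$, every simple $d$-polytope with $N$ vertices has a cycle of length at least $\frac16N^{1-d^{-1/17}}$. In particular, $\eta(d)\ge1-d^{-1/17}$.
\end{cor}

For upper bounds we use the \emph{blending}, or connected sum, of two $d$-polytopes at vertices of degree $d$, where $d\ge3$; compare \cite{Jos}. It is polar to gluing two polytopes along simplex facets after a projective transformation. On the level of graphs, the two vertices are deleted and their two neighborhoods are joined by a perfect matching. All remaining vertices keep their degrees, and a blending of two bipartite graphs is bipartite. Iterated substitutions of the following kind are the usual way to bound shortness exponents from above, see \cite{GW,JP,JW}.

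\begin{lem}\label{lem:blend}
Let $Q$ be a $d$-polytope, $d\ge3$, in which $m$ pairwise non-adjacent vertices of degree $d$ are colored black and all other vertices white. Suppose that every closed walk which passes through each white vertex at most once contains at most $q$ distinct black vertices, where $3\le q<m$. Then the iterated blendings of copies of $Q$ have shortness exponent at most $\log(q-1)/\log(m-1)$.
\end{lem}

\begin{proof}
Take a rooted tree whose leaves have depth $j$ and whose other nodes have degree $m$. Place a copy of $Q$ at each node. For each edge of the tree blend the two copies at black vertices, using each black vertex at most once. The resulting polytope has at least $(m-1)^j$ vertices.

The copies met by a given cycle form a subtree. Fix one of them, and contract each branch at this copy to the black vertex which it has replaced. The cycle becomes a closed walk in $Q$ which passes through each white vertex at most once. So the subtree has maximum degree at most $q$. Hence it has $O((q-1)^j)$ nodes, and the cycle has length $O((q-1)^j)$.
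\end{proof}

The next result shows that Barnette's conjecture is a statement about the number estimated in Corollary~\ref{cor:simple}.

\begin{thm}\label{thm:equiv}
For each $d\ge3$ the following are equivalent.
\begin{enumerate}
\item Every simple $d$-polytope is Hamiltonian.
\item $\eta(d)=1$.
\end{enumerate}
The same equivalence holds within the class of even simple $d$-polytopes.
\end{thm}

\begin{proof}
The first statement clearly implies the second. Conversely, let $P$ be simple and not Hamiltonian. Blend a $d$-cube into each vertex of $P$ to obtain a simple polytope $Q$, which is even if $P$ is. Each vertex of $P$ is replaced by a \emph{piece}, a cube with one vertex deleted. In each piece color black the $h=2^{d-1}-1$ vertices in the bipartition class of the deleted vertex, and color white the other $h+1$ vertices. All edges leaving the piece start at white vertices.

Suppose that a closed walk contains all black vertices of $Q$ and passes through each white vertex at most once. Each of its passages through a piece visits white vertices once more often than black ones. If there are $t$ passages, then $h+t\le h+1$. So the walk enters each piece exactly once, and it induces a Hamiltonian cycle of $P$. As there is none, Lemma~\ref{lem:blend} applies with $q=m-1$ and gives an exponent less than $1$.
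\end{proof}

Here the punctured cube plays the role of the complete bipartite graph $K_{d-1,d}$ in the constructions of Meredith \cite{Mer} and of Jackson and Parsons \cite{JP}.

Finally we drop simplicity. Let $\eta(d,D)$ be the shortness exponent of the $d$-polytopes whose vertices have degree at most $D$. Thus $\eta(d,d)=\eta(d)$.

\begin{thm}\label{thm:degree}
As $d\to\infty$ we have
$$\eta(d,D)=(1+o(1))\frac{\log d}{\log D},$$
uniformly for $d\le D\le2^d$. The same formula holds for the class of all $d$-connected graphs of maximum degree at most $D$.
\end{thm}

\begin{proof}
By Balinski's theorem the second class contains the first, and Theorem~\ref{thm:graphs} gives the lower bound for both. For $D<4d$ the upper bound $1$ suffices. So let $4d\le D\le2^d$, and erect flat pyramids over $m=D-2d+2$ facets of the $d$-dimensional cross polytope. Color the new vertices black and the $2d$ old vertices white. The black vertices have degree $d$ and are pairwise non-adjacent, and all degrees are at most $D$. A closed walk which passes through each white vertex at most once contains at most $2d$ black vertices. By Lemma~\ref{lem:blend} we get $\eta(d,D)\le\log(2d)/\log(D/2)$.
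\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} only uses that each ridge lies in two facets and that the dual graph is $d$-connected. Convexity plays no further role. We have not tried to optimize the exponent $1/17$. The constant $d_0$ is very large, and our lower bounds say nothing about small dimensions. The original problem remains open.

\begin{con}{\rm(Barnette; see \cite{Gru,PV})}
Every simple polytope of dimension at least $4$ is Hamiltonian.
\end{con}

By Theorem~\ref{thm:equiv} it would be enough to find cycles of length $N^{1-o(1)}$ in each fixed dimension. The examples of Jackson and Parsons show that this cannot follow from regularity and connectivity alone.

\section{Appendix}

We prove the two facts on separable graphs used in Section~\ref{sec:manifolds}. Subgraphs of the graph of a cube are $1$-separable. For these, the first statement is the edge-isoperimetric inequality of Harper \cite{Har}, and the second is a weak form of a theorem of Long \cite{Lon}. The argument by depth-first search is taken from Krivelevich \cite{Kri}.

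\begin{prp}\label{prp:separable}
An $s$-separable graph with $v\ge1$ nodes has at most $\frac s2v\log_2v$ edges. If it has no cycle longer than $M$, where $M\ge2$ is an integer, then it has at most $2sv\log_2(3M)$ edges.
\end{prp}

\begin{proof}
Subgraphs of $s$-separable graphs are $s$-separable. If $v\ge2$, choose an element which lies in some but not all of the nodes. It splits the nodes into classes of sizes $v_1\le v_2$, with at most $sv_1$ edges between them. The first claim follows by induction from the inequality $v_1\log_2v_1+v_2\log_2v_2+2v_1\le v\log_2v$.

For the second claim it suffices to show that the minimum degree $g$ is at most $2s\log_2(3M)$, as we can then delete nodes one at a time. We may assume that the graph is connected. If $v\le M$, the first claim gives $g\le s\log_2M$. Otherwise take a depth-first search tree, and in it a node $u$ whose subtree has more than $M$ nodes while the subtree of each child has at most $M$. Some of the latter subtrees have a union $X$ with $M\le|X|<2M$. All neighbors of $X$ outside $X$ lie on the tree path from the root to $u$. There are fewer than $M$ of them, since otherwise the one nearest to the root would lie on a cycle longer than $M$. So $X$ and its neighbors induce a subgraph with fewer than $\min(2|X|,3M)$ nodes and at least $g|X|/2$ edges. By the first claim, $g|X|/2\le s|X|\log_2(3M)$.
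\end{proof}

\end{document}
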